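# Proper Legendrian curves in Stein contact manifolds and strongly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bordered Riemann surface embeds as a proper, complete holomorphic Legendrian curve in every Stein contact manifold, with approximation and interpolation. This answers a problem of Alarcón, Forstnerič and López. In a strongly pseudoconvex domain the embedding can be chosen continuous up to the boundary, even when it must contain a given discrete set. Svetina had obtained such curves in convex domains of the standard $\mathbb C^{2n+1}$ for $n\ge2$. Our only convexity hypothesis is that a Levi form has two positive eigenvalues on the contact distribution, and the number two is sharp.

## 1. Introduction

Throughout, $(X,\xi)$ is a connected complex contact manifold of dimension $2n+1\ge3$. It carries an arbitrary Riemannian metric, with distance $d$. We let $M$ be a connected, smoothly bounded compact domain in an open Riemann surface $R$, with interior $\mathring M$ and boundary $bM$.

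A *curve* is a nonconstant holomorphic map from a neighbourhood of $M$ to $X$ which is Legendrian, that is, tangent to $\xi$. Branch points are allowed. An immersion of $\mathring M$ is *complete* if the induced metric is complete.

### Previous results

Alarcón, Forstnerič and López [3] proved that every open Riemann surface has a proper Legendrian embedding into $\mathbb C^{2n+1}$ with the standard form $dz+x\cdot dy$, with approximation. They asked whether the analogue holds for bordered Riemann surfaces in an arbitrary Stein contact manifold [3, Problem 1.6, arXiv numbering].

Proper Legendrian embeddings have since been constructed in particular targets:

- in $SL_2(\mathbb C)$, by Alarcón [1], and in its quotients by finite cyclic groups, by Hidalgo [9];
- in the twistor space of hyperbolic 4-space, by Forstnerič [6];
- in convex domains of the standard $\mathbb C^{2n+1}$ with $n\ge2$, by Svetina [11].

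Svetina's main theorem concerns a smoothly bounded strongly convex domain $D\subset\mathbb C^{2n+1}$, $n\ge2$. It says that a Legendrian curve $M\to D$ can be approximated on compacts in $\mathring M$ by continuous maps $M\to\overline D$ which restrict to proper complete Legendrian embeddings $\mathring M\to D$. Giving up continuity at the boundary, he also treats all convex domains and hits a given discrete set.

In general contact manifolds, complete Legendrian embeddings are known [2, 4], but without properness. For holomorphic curves with no contact condition, Drinovec Drnovšek and Forstnerič [5] obtained properness from an exhaustion function with two positive Levi eigenvalues.

### New results

Call a smooth real function *admissible* at $p\in X$ if the restriction of its Levi form to $\xi_p$ has at least two positive eigenvalues. This is an open condition on the 2-jet. Strongly plurisubharmonic functions are admissible.

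Fix a finite set $\Lambda\subset\mathring M$, possibly empty, and a function $m:\Lambda\to\mathbb Z_{\ge0}$. Write $g\sim f$ if $g$ and $f$ have the same $m(\lambda)$-jet at each $\lambda\in\Lambda$. For an embedding $g\sim f$ to exist, it is necessary that

$$f|_\Lambda\text{ is injective, and }df_\lambda\ne0\text{ whenever }m(\lambda)\ge1.\tag{E}$$

**Theorem 1.** Let $\rho$ be a smooth exhaustion function on $X$ which is admissible on $\{\rho>c\}$. Let $f$ be a curve satisfying (E), with $f(bM)\subset\{\rho>c\}$. Then $f$ is a limit, uniformly on compacts in $\mathring M$, of proper complete holomorphic Legendrian embeddings $F:\mathring M\to X$ with $F\sim f$.

If $\{\rho>c\}$ is connected, $F(\mathring M)$ can be made to contain any given closed discrete subset $\Xi$ of $X$ lying in $\{\rho>c\}$.

**Theorem 2.** Let $\rho$ be smooth on $X$, with $\{\rho\le0\}$ compact and $d\rho\ne0$ on $\{\rho=0\}$. Put $D=\{\rho<0\}$. Suppose that $\rho$ is admissible on $\{c<\rho\le0\}$, where $c<0$. Let $f$ be a curve satisfying (E), with $f(M)\subset D$ and $f(bM)\subset\{\rho>c\}$.

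Then $f$ is a limit, uniformly on compacts in $\mathring M$, of continuous maps $F:M\to\overline D$ with $F\sim f$ such that $F:\mathring M\to D$ is a proper complete holomorphic Legendrian embedding. One can also arrange either of the following.

**(a)** If $\{c<\rho<0\}$ is connected and contains a given closed discrete subset $\Xi$ of $D$, then $\Xi\subset F(\mathring M)$ and $F(bM)=bD$.

**(b)** If $f(bM)\subset\{\rho>-\delta\}$ with $0<\delta\le\delta_*$, then $d(F,f)\le C_*\sqrt\delta$ on $M$. The positive constants $\delta_*,C_*$ do not depend on $M$ or $f$.

**Corollary 3.** Let $X$ be a Stein contact manifold.

1. Every bordered Riemann surface has a proper complete holomorphic Legendrian embedding into $X$ through any given closed discrete set. Every curve is a limit of such embeddings.
2. The same holds for every smoothly bounded strongly pseudoconvex domain $D\Subset X$ in place of $X$, with embeddings that extend continuously to $M\to\overline D$.

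*Proof.* Use a strongly plurisubharmonic exhaustion function of $X$, or a strongly plurisubharmonic defining function on a neighbourhood of $\overline D$, and take $c<\min\rho$. Curves exist: in a Darboux chart take $(\epsilon h,0,\dots,0)$, with $h$ holomorphic and nonconstant. ∎

Part 1 answers the problem from [3]. The curve to be approximated has to be given on $M$: in a bounded domain, the Schwarz lemma rules out a general Runge theorem from smaller sets.

In the standard $\mathbb C^{2n+1}$, Legendrian maps that are only $C^1$ up to $bM$ are limits of curves in our sense [3]. So Corollary 3 contains [11, Theorems 1.1 and 1.2] and improves them in four ways:

- dimension three is included;
- pseudoconvexity replaces convexity;
- the Stein manifold and its contact structure are arbitrary;
- hitting a discrete set no longer costs boundary continuity.

Section 8 shows that Theorem 1 fails in every dimension if admissibility is weakened to one positive eigenvalue.

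### Method

We lift the boundary of the curve to higher levels of $\rho$ by Riemann–Hilbert deformations, as in [7, 5]. The obstacle is the set of points where $d\rho|_\xi=0$. There the usual continuous family of small lifting discs breaks down.

The main new step is Proposition 12, which never uses discs at such points. We take a maximal open set from which boundary arcs can be lifted. We then show that its complement, if nonempty, can be touched by an admissible function whose differential does not vanish on $\xi$. This lets us enlarge the set.

The argument was suggested by Jöricke's description of envelopes of holomorphy by discs [10]. The finger move of Lemma 8 plays the role of the exposing of boundary points from [8], as used in [3, 11].

## 2. Quoted results

For a compact domain $A\subset R$, let $\mathcal A^r(A)$ be the space of $C^r$ functions on $A$ that are holomorphic in the interior. Let $\mathcal O(A)$ be the space of functions holomorphic near $A$. The unit disc and circle are $\mathbb D$ and $\mathbb T$.

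A *Darboux chart* is an open subset of $X$ identified with an open subset of $\mathbb C^{2n+1}$ so that $\xi=\ker\alpha$, where $\alpha=dz+x\cdot dy$. We write $\pi=(x,y)$. We use two results about Legendrian curves.

**(RH)** [3, Lemma 3.2]. Let $f:\overline{\mathbb D}\to\mathbb C^{2n+1}$ be Legendrian of class $\mathcal A^1$. Let $\phi(u,\cdot)$, $u\in\mathbb T$, be a continuous family of Legendrian discs of class $\mathcal A^1$ with $\phi(u,0)=f(u)$. Given $\epsilon>0$ and $0<r_0<1$, there are $r'\in[r_0,1)$ and a holomorphic Legendrian disc $g:\overline{\mathbb D}\to\mathbb C^{2n+1}$ such that:

- $|g-f|<\epsilon$ on $r'\overline{\mathbb D}$;
- $\operatorname{dist}(g(u),\phi(u,\mathbb T))<\epsilon$ for $u\in\mathbb T$;
- $\operatorname{dist}(g(ru),\phi(u,\overline{\mathbb D}))<\epsilon$ for $u\in\mathbb T$ and $r'\le r<1$.

**(CY)** [2], [4, Lemma 6.6]. Let $f$ be an immersed curve in $X$ and $u_*\in\mathring M$. There are immersed curves $f_\nu\to f$, uniformly on $M$, such that the induced distances $\operatorname{dist}_{f_\nu}(u_*,bM)$ tend to infinity.

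We also use classical facts: Darboux's theorem, Siu's theorem on Stein neighbourhoods of Stein submanifolds, Cartan's Theorem B, Mergelyan's theorem on Riemann surfaces, and the triviality of holomorphic vector bundles on open Riemann surfaces.

## 3. Deformations of a curve

Let $f$ be a curve. We shrink $R$ around $M$ when needed. Fix a nowhere vanishing holomorphic 1-form $\theta$ on $R$, and write $v'=dv/\theta$.

Choose a holomorphic frame $e_1,\dots,e_{2n+1}$ of $f^*TX$ whose first $2n$ members span $f^*\xi$. Extend it to vertical holomorphic vector fields on a Stein neighbourhood of the graph of $f$ in $R\times X$. Composing their flows gives a holomorphic map $e(u,v)\in X$, defined for $u\in R$ and small $v\in\mathbb C^{2n+1}$. It satisfies $e(u,0)=f(u)$ and $\partial_{v_j}e(u,0)=e_j(u)$.

Trivialise $TX/\xi$ near the graph by $e_{2n+1}$. The projection $TX\to TX/\xi$ then pulls back under $e$ to a 1-form
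$$\beta=\beta_0(u,v)\,\theta+\sum_{j\ge1}\beta_j(u,v)\,dv_j .$$
Write $v=(w,h)\in\mathbb C^{2n}\times\mathbb C$. Along $v=0$ we have $\beta=dh$. The map $u\mapsto e(u,v(u))$ is Legendrian exactly when
$$\Phi(v):=\beta_0(\cdot,v)+\sum_{j\ge1}\beta_j(\cdot,v)\,v_j'=0 .$$
The derivative of $\Phi$ at $0$ has the form
$$L(w,h)=h'+\ell_0h+\sum_{j=1}^{2n}\ell_jw_j ,$$
where $\ell_j=\partial_{w_j}\beta_0(\cdot,0)$ for $j\ge1$. Computing $d\beta$ along $v=0$ shows that, locally, $\ell_j\theta$ is a nowhere vanishing multiple of $d\alpha(e_j,df)$. Since $d\alpha$ is nondegenerate on $\xi$ and $f$ is nonconstant, we may assume $\ell_1\not\equiv0$.

Locally, the equation $Lv=\psi$ is a linear ordinary differential equation for $h$. So at any point $u$, both the germ of $w$ and the value $h(u)$ can be prescribed.

Let $A\subset R$ be a connected compact domain with piecewise smooth Lipschitz boundary and $\Lambda\subset\mathring A$. Put
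$$\mathcal E(A)=\{v\in\mathcal A^1(A)^{2n+1}:\operatorname{ord}_\lambda v>m(\lambda)\ \text{for }\lambda\in\Lambda\},$$
$$\mathcal F(A)=\{\psi\in\mathcal A^0(A):\operatorname{ord}_\lambda\psi\ge m(\lambda)\ \text{for }\lambda\in\Lambda\}.$$
Then $\Phi$ is a holomorphic map from a neighbourhood of $0$ in $\mathcal E(A)$ to $\mathcal F(A)$.

**Lemma 4.**

(a) Let $\psi\in\mathcal O(A)$, and let germs of solutions of $Lv=\psi$ be given at finitely many points of $A$. Then some solution $v\in\mathcal O(A)^{2n+1}$ agrees with these germs to any prescribed finite order.

(b) The operator $L:\mathcal E(A)\to\mathcal F(A)$ has a bounded right inverse.

*Proof.* (a) Add the zeros of $\ell_1$ in $A$ to the given points, and choose local solutions at the new points. Take $\tilde v\in\mathcal O(R)^{2n+1}$ agreeing with all the germs to a very high order. Then $(\psi-L\tilde v)/\ell_1$ is holomorphic near $A$ and vanishes to high order at these points. Add it to the first component of $\tilde v$.

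(b) The operator $h\mapsto h'$ from $\mathcal A^1(A)$ to $\mathcal A^0(A)$ is Fredholm, since its range is defined by the vanishing of finitely many periods. The operator $h\mapsto\ell_0h$ is compact. Hence the restriction of $L$ to $\{w=0\}\subset\mathcal E(A)$ is a Fredholm operator into $\mathcal F(A)$. In particular, $L(\mathcal E(A))$ is closed.

Let $\psi\in\mathcal F(A)\cap\mathcal O(A)$. The local solution $(0,h)$ with $h(\lambda)=0$ has order greater than $m(\lambda)$ at $\lambda$. By (a), $\psi\in L(\mathcal E(A))$. Such $\psi$ are dense in $\mathcal F(A)$ by Mergelyan's theorem, so $L$ is onto. A surjection with a Fredholm restriction has a bounded right inverse. ∎

Apply this to a domain $M'$ containing $M$ in its interior, and call the elements of $\mathcal E(M')\cap\ker L$ *variations*. By the implicit function theorem, any finitely many variations are the partial derivatives at $t=0$ of a holomorphic family of curves $f_t\sim f$ with $f_0=f$.

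**Lemma 5.** A curve $f$ is a $C^1(M)$-limit of curves $g\sim f$ with any one of the following properties.

(a) $g$ is an embedding of $M$, provided $f$ satisfies (E).

(b) $g(bM)$ misses a given real submanifold of codimension at least two.

(c) $f(u_0)\in g(\mathring M\setminus\Lambda)$, where $u_0\in bM$ is given.

*Proof.* By Lemma 4(a), the values of a variation at finitely many points outside $\Lambda$ are arbitrary. By compactness there is a family for which $t\mapsto f_t(u)$ is a submersion at $0$ for every $u\in bM$. Parametric transversality gives (b). Solving $f_t(u)=f(u_0)$ for $t$, with $u\in\mathring M$ close to $u_0$, gives (c).

For (a), let $u\in M$ be one of the finitely many branch points. By (E), either $u\notin\Lambda$ or $m(u)=0$. So there are variations with $v(u)=0$ and $w'(u)$ arbitrary. Take a family containing such variations for all branch points. In a Darboux chart at $f(u)$, the map
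$$(\tilde u,t)\mapsto(\pi\circ f_t)'(\tilde u)\in\mathbb C^{2n}$$
is a submersion at $(u,0)$. As $2n>1$, the curve $f_t$ is an immersion for generic small $t$.

We may thus assume that $f$ is an immersion. There is an open set $\mathcal N\subset M\times M$, containing the diagonal and $\Lambda\times\Lambda$, in which no map $C^1$-close to $f$ has a double point. For a pair outside $\mathcal N$, one of the two points is not in $\Lambda$. There are variations with any value at that point and with value zero at the other.

By compactness we obtain a family such that $(u,\tilde u,t)\mapsto(f_t(u),f_t(\tilde u))$ is transverse to the diagonal of $X\times X$, for $(u,\tilde u)\notin\mathcal N$ and small $t$. As $2n+1>2$, the curve $f_t$ is injective for generic small $t$. ∎

**Lemma 6.** A curve $f$ satisfying (E) is a uniform limit on $M$ of embedded curves $g_\nu\sim f$ with $\operatorname{dist}_{g_\nu}(u_*,bM)\to\infty$.

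*Proof.* By Lemma 5(a) we may assume that $f$ is embedded. Take $f_\nu$ from (CY). We restore the jets by ambient contactomorphisms.

The jets at $\Lambda$ of Legendrian germs form a manifold $\mathcal J$, whose coordinates are the jets of $(x,y)$ and the values of $z$. A tangent vector to $\mathcal J$ at the jet $jf$ is represented by germs $v$ of vector fields along $f$ with
$$d(\alpha(v))+d\alpha(v,df)=0 .$$
This is the compatibility condition for the existence of function germs $H$ on $X$ such that, along $f$, we have $H=\alpha(v)$ and $dH|_\xi=-d\alpha(v,\cdot)|_\xi$. The contact vector field with Hamiltonian $H$ then equals $v$ along $f$.

Contact vector fields correspond to holomorphic sections of $TX/\xi$. On a Stein neighbourhood of $f(M)$, such sections have arbitrary finite jets at the distinct points $f(\lambda)$. Composing flows, we get a holomorphic family $\Theta_t$ of contactomorphisms defined near $f(M)$, with $\Theta_0=\mathrm{id}$, such that $t\mapsto j(\Theta_t\circ f)\in\mathcal J$ is a submersion at $0$.

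Since $jf_\nu\to jf$, there are $t_\nu\to0$ with $\Theta_{t_\nu}\circ f_\nu\sim f$. For large $\nu$, the map $\Theta_{t_\nu}$ changes lengths by a factor between $1/2$ and $2$. Now apply Lemma 5(a) again. ∎

## 4. Gluing and two boundary moves

An *open arc* of $bM$ always has two distinct endpoints. The next lemma transplants deformations of a disc into $M$. It requires no bound on their derivatives.

**Lemma 7.** Let $I\subset bM$ be a point or a compact arc, and let $u_0\in I$. Let $f$ be a curve mapping $I$ into a Darboux chart $U$. Then there are a smoothly bounded closed disc $E\subset R$, with $I\subset bE$ and $f(E)\subset U$, and a compact neighbourhood $K$ of $I$ in $M$, with $K\setminus I\subset\mathring E$, that have the following property.

Suppose $g_\nu:E\to U$ are Legendrian maps of class $\mathcal A^1$, with values in a fixed compact subset of $U$, which converge to $f$ locally uniformly on $\mathring E$. Then for large $\nu$ there are curves $f_\nu\sim f$ with
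$$f_\nu(u_0)=g_\nu(u_0),\qquad \sup_Kd(f_\nu,g_\nu)\to0,\qquad\sup_{M\setminus K}d(f_\nu,f)\to0 .$$

*Proof.* **The sets.** Take smooth collar coordinates $(s,t)$ near $bM$ in which $M=\{t\le0\}$ and $I=[-l,l]\times\{0\}$, with $l\ge0$. For small $r>0$ put
$$M'=M\cup\{t\le r\},\qquad B=\{|s|\le l+2r,\ -2r\le t\le r\},\qquad A=M'\setminus\{|s|<l+r,\ t>-r\}.$$
We may assume $f(B)\subset U$ and $B\cap\Lambda=\emptyset$. We have $A\cup B=M'$, and the closures of $A\setminus B$ and $B\setminus A$ are disjoint.

Put $\Gamma=A\cap B$, $K=B\cap M$ and $S=K\cup\Gamma$. Both $\Gamma$ and $S$ are U-shaped closed Jordan domains. Choose $E$ slightly larger than $S$, with $I\subset bE$ and $S\setminus I\subset\mathring E$.

We may assume that each $g_\nu$ is holomorphic near $E$. Indeed, we can approximate $(\pi\circ g_\nu)'$ by Mergelyan's theorem and recover all components by integration from $u_0$.

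**Corrections over $B$.** Let $\mathcal K$ be the space of $k=(k_1,k_2)\in\mathcal A^1(B)^n\times\mathcal A^1(B)^n$ with $k(u_0)=0$. For a Legendrian map $g=(x,y,z)$ on $S$, set
$$g^k=\Big(x+k_1,\ y+k_2,\ z-k_1\cdot y+\int_{u_0}^u(y\cdot dk_1-x\cdot dk_2-k_1\cdot dk_2)\Big).$$
Differentiation shows that $g^k$ is Legendrian, and $g^k(u_0)=g(u_0)$. No derivative of $g$ occurs in the formula. Hence
$$\sup_S|g_\nu^k-g_\nu|\le\mathrm{const}\cdot\|k\|\qquad\text{for }\|k\|\le1,\tag{1}$$
with a constant independent of $\nu$.

**The matching equation.** Fix $u_1\in\Gamma$. For small $(v,k)\in\mathcal E(A)\times\mathcal K$, define
$$\Psi_g(v,k)=\Big(\Phi(v),\ \big(\pi\circ e(\cdot,v)-\pi\circ g^k\big)\big|_\Gamma,\ z\big(e(u_1,v(u_1))\big)-z\big(g^k(u_1)\big)\Big).$$
This takes values in $\mathcal F(A)\times\mathcal A^1(\Gamma)^{2n}\times\mathbb C$, and $\Psi_f(0)=0$.

The difference $\Psi_{g_\nu}-\Psi_f$ is affine, and its constant and linear parts tend to zero in norm. To see this, note that $g_\nu\to f$ in $C^1(\Gamma)$. Also, by bounded convergence, $\int|g_\nu-f|\to0$ along a fixed path in $S$ from $u_0$ to $u_1$ that meets $I$ only at $u_0$.

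**The derivative $D\Psi_f(0)$ is onto.** By Lemma 4(b) on $A$, it suffices to attain triples $(0,\kappa,c)$. Over $B$, in Darboux coordinates, the equation $Lv=0$ reads
$$d\dot z+\dot x\cdot dy+x\cdot d\dot y=0.\tag{2}$$
Since $\Gamma$ is simply connected, (2) has a solution $\gamma$ of class $\mathcal A^1(\Gamma)$ with $(\dot x,\dot y)=\kappa$ and $\dot z(u_1)=c$.

Solve the Cousin problem $\gamma=v_A-v_B$ with $v_A\in\mathcal E(A)$ and $v_B\in\mathcal A^1(B)^{2n+1}$. This is done by a cutoff function and a $\bar\partial$-equation with $C^1$ data on $M'$, followed by subtracting a global holomorphic map to correct the jets at $\Lambda$.

The functions $Lv_A$ and $Lv_B$ agree on $\Gamma$, so they define an element of $\mathcal F(M')$. Subtracting a preimage under $L$ from both maps, we get $Lv_A=0$ and $Lv_B=0$. Subtracting a variation, we also get $v_B(u_0)=0$.

Let $k$ be the $(\dot x,\dot y)$-part of $v_B$. By (2), $v_B$ is the derivative of $f^{tk}$ at $t=0$. Thus $D\Psi_f(0)(v_A,k)=(0,\kappa,c)$.

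**Conclusion.** By the surjective implicit function theorem (Lyusternik–Graves), $\Psi_{g_\nu}$ has a zero $(v_\nu,k_\nu)$ for large $\nu$, with $(v_\nu,k_\nu)\to0$.

On $\Gamma$, the Legendrian maps $e(\cdot,v_\nu)$ and $g_\nu^{k_\nu}$ have the same $(x,y)$-components, and they have the same $z$-component at $u_1$. So they coincide there. The first is defined on $A$. The second is defined on a neighbourhood of $S$ in $B$, and by (1) we may take its values in $U$. Together they define a curve $f_\nu$ on a neighbourhood of $M$. The estimates follow from (1). ∎

### Pushes

Let $J\subset bM$ be a point, an open arc, or all of $bM$. Let $O\subset X$ be open with $f(\overline J)\subset O$, and let $O'\subset O$.

We say that $f$ *can be pushed along $J$ through $O$ into $O'$* if the following holds. For every $\epsilon>0$ and every relatively open $V\subset M$ with $J\subset V$ and $f(\overline V)\subset O$, there is a curve $g\sim f$ with
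$$d(g,f)<\epsilon\ \text{ on }M\setminus V,\qquad g(\overline V)\subset O,\qquad g(\overline J)\subset O'.\tag{3}$$
When $J$ is an open arc, $V$ need not contain its endpoints. Choosing $V$ and $\epsilon$ small gives two rules.

- **Persistence.** A condition $f(K)\subset W$, with $K$ compact and $W$ open, can be preserved by the push if $K\cap J=\emptyset$ or $O\subset W$. Strict uniform estimates on compact sets disjoint from $J$ can also be preserved.
- **Composition.** Consequently, finitely many successive pushes along subsets of $J$, through subsets of $O$, can be made so that the result satisfies the first two conditions of (3) relative to the original curve.

A sequence of curves $f_\nu$ satisfies the first two conditions of (3) for large $\nu$ if it has the following property:

$(*)$ Whenever $u_\nu\to u$ in $M$, the points $f_\nu(u_\nu)$ converge to $f(u)$ if $u\notin J$, and they approach a fixed compact subset of $O$ if $u\in J$.

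**Lemma 8 (finger move).** Let $u_0\in bM$, and let $O$ be a connected open set containing $f(u_0)$ and a point $q$. Then $f$ can be pushed along $\{u_0\}$ through $O$ into $\{q\}$.

*Proof.* In a Darboux chart, consider Legendrian segments
$$\gamma(t)=\big(x_0+t\mathbf a,\ y_0+t\mathbf b,\ z_0-t\,x_0\cdot\mathbf b-\tfrac12t^2\mathbf a\cdot\mathbf b\big),\qquad0\le t\le1,$$
where $\mathbf a,\mathbf b\in\mathbb C^n$. One segment changes $(x,y)$ arbitrarily. Four segments over a parallelogram with sides $(\mathbf a,0)$ and $(0,\mathbf b)$ change only $z$, by $-\mathbf a\cdot\mathbf b$. So nearby points are joined by short chains of segments, and any two points of $O$ are joined by a chain in $O$. By composition, it suffices to treat one segment $\gamma\subset O$ from $f(u_0)$ to $q$.

Apply Lemma 7 with $I=\{u_0\}$, and identify $(E,u_0)$ conformally with $(\overline{\mathbb D},1)$. Let $\omega_\nu$ map $\mathbb D$ conformally onto the ellipse with major axis $[-1/\nu,1]$ and minor axis of length $1/\nu$, with $\omega_\nu(0)=0$ and $\omega_\nu(1)=1$. Put
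$$\psi_\nu(u)=\omega_\nu\big(((1+u)/2)^\nu\big).$$
Then $\psi_\nu(1)=1$, and the values of $\psi_\nu$ approach $[0,1]$. By the Schwarz lemma, $\psi_\nu\to0$ uniformly on compacts in $E\setminus\{1\}$.

Writing $f=(x,y,z)$, define
$$g_\nu=\Big(x+\psi_\nu\mathbf a,\ y+\psi_\nu\mathbf b,\ z-\psi_\nu\,x\cdot\mathbf b-\tfrac12\psi_\nu^2\,\mathbf a\cdot\mathbf b+\int_1^u\psi_\nu\,(\mathbf b\cdot dx-\mathbf a\cdot dy)\Big).$$
This map is Legendrian, and $g_\nu(1)=q$. Integrating along chords shows that the integral tends to zero uniformly on $E$. Thus $g_\nu\to f$ away from $1$, and $g_\nu(u_\nu)$ approaches $\gamma([0,1])$ when $u_\nu\to1$. Lemma 7 gives curves satisfying $(*)$ and $f_\nu(u_0)=q$. ∎

**Lemma 9 (disc move).** Let $J$ be an open arc, and let $O'\subset O$ be open subsets of a Darboux chart. Let $\phi:\overline J\times\overline{\mathbb D}\to O$ be a continuous family of polynomial Legendrian discs of bounded degree. Assume that $\phi(u,0)=f(u)$, that the discs at the endpoints of $J$ are constant, and that $\phi(\overline J\times\mathbb T)\subset O'$. Then $f$ can be pushed along $J$ through $O$ into $O'$.

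*Proof.* Take $E\cong\overline{\mathbb D}$ from Lemma 7 with $I=\overline J$. Extend $\phi$ to $bE$ by constant discs. Apply (RH) with $\epsilon=1/\nu$ and $r_0=1-1/\nu$ to obtain discs $g_\nu$.

If $u_\nu\to u$ in $E$, then $g_\nu(u_\nu)$ approaches $\phi(u,\overline{\mathbb D})$ when $u\in J$, and it converges to $f(u)$ otherwise. Also, $g_\nu(\overline J)$ approaches the compact set $\phi(\overline J\times\mathbb T)$. Lemma 7 gives curves satisfying $(*)$, with $f_\nu(\overline J)\subset O'$ for large $\nu$. ∎

## 5. Lifting an arc inside a cap

**Lemma 10.** Let $\tau$ be admissible at $p$, with $d\tau_p|_{\xi_p}\ne0$. Let $N$ be a neighbourhood of $p$ in a Darboux chart. There are a neighbourhood $N_1$ of $p$, a number $c_1>0$, and a continuous family $\phi:N_1\times\overline{\mathbb D}\to N$ of polynomial Legendrian discs of bounded degree, such that
$$\phi(q,0)=q,\qquad\tau(\phi(q,\zeta))\ge\tau(q)+c_1|\zeta|^2 .$$

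*Proof.* Let $H_q:\mathbb C^{2n}\to\xi_q$ be the inverse of $d\pi|_{\xi_q}$. The linear form $\mu_q=\partial\tau_q\circ H_q$ is nonzero for $q$ near $p$. Let $\phi(q,\cdot)$ be the Legendrian lift through $q$ of $\zeta\mapsto\pi(q)+\zeta v_1+\zeta^2v_2$. Taylor's formula gives
$$\tau(\phi(q,\zeta))=\tau(q)+2\operatorname{Re}\big(\zeta\mu_q(v_1)+\zeta^2(\mu_q(v_2)+\omega(q,v_1))\big)+|\zeta|^2\mathcal L_q(H_qv_1)+O(|\zeta|^3).$$
Here $\mathcal L$ is the Levi form of $\tau$, and $\omega$ is continuous and independent of $v_2$.

A complex 2-plane in $\xi_p$ on which $\mathcal L_p$ is positive meets the hyperplane $H_p(\ker\mu_p)$ nontrivially. So near $p$ we can choose $v_1(q)\in\ker\mu_q$ continuously, with $\mathcal L_q(H_qv_1(q))>0$. Choose $v_2(q)$ continuously so that the $\zeta^2$ term vanishes. Finally, rescale $\zeta$. ∎

The next lemma shows that the hypothesis $d\tau|_\xi\ne0$ can be arranged at some point of an arbitrary compact set.

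**Lemma 11.** Let $Z\subset X$ be compact. Suppose that a smooth function $\sigma$ attains its maximum over $Z$ at $p_0$ and is admissible there. Then there are a point $p\in Z$ and a smooth function $\tau$ near $p$ such that

- $p$ is a strict local maximum point of $\tau|_Z$, and
- $d\tau_p|_{\xi_p}\ne0$.

The point $p$ and the 2-jet of $\tau$ at $p$ can be taken arbitrarily close to $p_0$ and the 2-jet of $\sigma$ at $p_0$.

*Proof.* Work in a small closed coordinate ball $B$ about $p_0$. Subtracting $|q-p_0|^4$ from $\sigma$, we may assume that $p_0$ is the only maximum point on $Z\cap B$. If $d\sigma_{p_0}|_\xi\ne0$, we are done. Assume that it vanishes.

Choose a local holomorphic section $T_1+iT_2$ of $\xi$ on which the Levi form of $\sigma$ is positive. Here $T_1,T_2$ are commuting real vector fields tangent to $\xi$, and the value of the Levi form is $T_1^2\sigma+T_2^2\sigma$. After shrinking $B$, one of these fields, say $T$, satisfies $T^2\sigma>0$ on $B$. We have $T\sigma(p_0)=0$.

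For small $\epsilon>0$, let $p$ maximise $\sigma_\epsilon=\sigma+\epsilon T\sigma$ on $Z\cap B$. Then $p\to p_0$ as $\epsilon\to0$. Moreover,
$$\sigma(p)+\epsilon T\sigma(p)\ge\sigma_\epsilon(p_0)=\sigma(p_0)\ge\sigma(p),$$
so $T\sigma(p)\ge0$. Therefore
$$T\sigma_\epsilon(p)=T\sigma(p)+\epsilon T^2\sigma(p)>0 .$$
Take $\tau(q)=\sigma_\epsilon(q)-|q-p|^4$. ∎

**Proposition 12.** Let $\rho,\sigma$ be smooth functions and $Y$ a smooth real vector field on an open set $U\subset X$. For $a<b$ put
$$C=\{q\in U:\sigma(q)>0,\ \rho(q)<b\},\qquad G=C\cap\{\rho>a\}.$$
Assume that $C\Subset U$. Assume also that on $\overline C$ the function $\sigma$ is admissible, $Y\sigma>0$ and $Y\rho>0$.

Let $J\subset bM$ be an open arc with endpoint set $bJ$. Then every curve $f$ with $f(\overline J)\subset C$ and $f(bJ)\subset G$ can be pushed along $J$ through $C$ into $G$.

*Proof.* A forward $Y$-orbit starting in $C$ stays in $C$ until it reaches the level $\rho=b$, which happens in finite time. Call an open set $W$ with $G\subset W\subset C$ *good* if:

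1. forward orbits starting in $W$ stay in $W$ until they reach the level $b$;
2. every curve $f$ with $f(\overline J)\subset W$ and $f(bJ)\subset G$ can be pushed along $J$ through $C$ into $G$.

The set $G$ is good. The union of a chain of good sets is good, because $f(\overline J)$ is compact. By Zorn's lemma there is a maximal good set $W$. Suppose that $W\ne C$. We construct a larger good set.

**The enlargement.** Let $Z=\overline{C\setminus W}$. This is a compact subset of $\{\rho\le a\}$, disjoint from $W$, and $\max_Z\sigma>0$. Hence the maximum is attained in $C$.

Lemma 11 gives a point $p\in C\setminus W$ and a function $\tau$, admissible at $p$, with $d\tau_p|_\xi\ne0$. Normalise it so that $\tau(p)=0$. There is a neighbourhood $N\Subset C$ of $p$, contained in a Darboux chart, such that
$$Y\tau>0\ \text{ on }\overline N,\qquad\tau<0\ \text{ on }(Z\cap\overline N)\setminus\{p\}.$$
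In particular, $N^+:=N\cap\{\tau>0\}$ is contained in $W$.

Take $N_1\subset N$, $c_1$ and $\phi$ from Lemma 10, and shrink $N_1$ so that $\tau>-c_1$ on it. The orbit of $p$ enters $N^+$ immediately. So there is a ball $N_2\Subset N_1$ about $p$ such that every forward orbit starting in $N_2$ reaches $N^+$ without leaving $N_1$. Choose $\eta>0$ with $\tau<-\eta$ on $Z\cap bN_2$, and put
$$P=N_2\cap\{\tau>-\eta\},\qquad W'=W\cup P .$$
Then $p\in W'\setminus W$.

**$W'$ satisfies condition 1.** An orbit starting in $P$ stays in $P$ until it reaches $bN_2$. At that point $\tau>-\eta$, so the point is outside $Z$ and hence in $W$.

**$W'$ satisfies condition 2.** Let $f(\overline J)\subset W'$ and $f(bJ)\subset G$. The set $\overline J\setminus f^{-1}(W)$ is a compact subset of $J\cap f^{-1}(P)$. Cover it by finitely many open arcs $J_i$ whose closures are pairwise disjoint and lie in $J\cap f^{-1}(P)$. With $K_0=\overline J\setminus\bigcup J_i$ we have
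$$f(bJ)\subset G,\qquad f(K_0)\subset W,\qquad f(\overline{J_i})\subset N_1.\tag{4}$$

Let $u$ be an endpoint of some $J_i$. Then $f(u)\in W\cap N_2$. By condition 1 for $W$, the orbit of $f(u)$ joins it to $N^+$ inside $W\cap N_1$. Apply Lemma 8 at each such endpoint in turn, through the corresponding component of $W\cap N_1$. By persistence we keep (4), and we achieve $f(bJ_i)\subset N^+$ for all $i$. Here and below, $f$ denotes the current curve.

Now treat the arcs $J_i$ in turn. Choose a continuous function $\chi:\overline{J_i}\to[0,1]$ which vanishes at the endpoints and equals $1$ wherever $\tau\circ f\le0$. The discs $\zeta\mapsto\phi(f(u),\chi(u)\zeta)$ lie in $N$. On their boundaries,
$$\tau\ge\tau(f(u))+c_1\chi(u)^2>0 .$$
Lemma 9 pushes $f$ along $J_i$ through $N$ into $N^+\subset W$. The conditions on $bJ$, on $K_0$ and on the other closed arcs persist, since these sets are disjoint from $J_i$.

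After these pushes, $f(\overline J)\subset W$ and $f(bJ)\subset G$. Since $W$ is good, one more push takes $\overline J$ into $G$. All the pushes were along subsets of $J$ and through subsets of $C$, so composition gives condition 2.

Thus $W'$ is good, contradicting maximality. Hence $W=C$. ∎

## 6. Lifting the whole boundary

**Lemma 13.** Let $\rho$ be smooth on $X$, and let $Q$ be a compact set on which $\rho$ is admissible and $d\rho\ne0$. There are $\delta_*,C_0>0$ with the following property.

Let $0<\delta\le\delta_*$ and $b-\delta<a<b$, with $\{b-\delta<\rho\le a\}\subset Q$. Let $O$ be an open set containing $\{b-\delta<\rho<b\}$. Then every curve $f$ with $f(bM)\subset O\cap\{\rho>b-\delta\}$ can be pushed along $bM$ through $O$ into $O\cap\{\rho>a\}$. The resulting curve $g$ can be chosen with $d(f,g)\le C_0\sqrt\delta$ on $M$.

*Proof.* Let $Y=\nabla\rho$. By compactness there are $r_0,\kappa>0$ such that, for every $p\in Q$, the ball $B(p,r_0)$ is relatively compact and the function
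$$\sigma_p=\rho-(b-\delta)-\kappa\,d(\cdot,p)^2$$
is smooth and admissible on it, with $Y\sigma_p>0$ and $Y\rho>0$. These constants do not depend on $b$ or $\delta$. Put $\delta_*=\kappa r_0^2/4$.

For $p$ with $b-\delta<\rho(p)\le a$, define the cap
$$C_p=\{q\in B(p,r_0):\sigma_p(q)>0,\ \rho(q)<b\}.$$
It contains $p$, lies in $O\cap B(p,\sqrt{\delta/\kappa})$, and satisfies the hypotheses of Proposition 12.

Divide $bM$ into small closed arcs, each mapped by $f$ either into $\{\rho>a\}$ or into a cap assigned to it. We make two rounds of pushes.

First, let $u$ be a vertex of the subdivision with $\rho(f(u))\le a$. Both adjacent arcs have assigned caps, say $C$ and $C'$. The orbit of $f(u)$ stays in $C\cap C'$ until it has passed the level $a$. By Lemma 8, push along $\{u\}$ through a component of $C\cap C'$ into $\{\rho>a\}$. By persistence, each arc is still mapped into its assigned set. After this round, all vertices are mapped into $\{\rho>a\}$.

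Second, apply Proposition 12 to the interior of each arc that has an assigned cap. The conditions on the other closed arcs persist. The whole boundary is then mapped into $\{\rho>a\}$.

In each round, choose the neighbourhoods $V$ in (3) pairwise disjoint. Then each point of $M$ moves, in each round, by at most the diameter of one cap plus an arbitrarily small error. So $C_0=5/\sqrt\kappa$ works. ∎

At a nondegenerate critical point of an admissible function, the real Hessian has at least two positive eigenvalues. Otherwise it would be negative definite on a real hyperplane. That hyperplane contains a complex line inside a Levi-positive complex 2-plane, which is impossible.

We cross critical levels by a version of the device used in [5].

**Proposition 14.** Suppose that $\{c\le\rho\le b\}$ is compact and that $\rho$ is an admissible Morse function on $O=\{c<\rho<b\}$. If $f(bM)\subset O$ and $a<b$, then $f$ can be pushed along $bM$ through $O$ into $O\cap\{\rho>a\}$.

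*Proof.* Finitely many applications of Lemma 13 give the following statement.

$(**)$ Let $\tau$ be smooth on $X$. Suppose that $\{a_1\le\tau\le a_2\}$ is a compact subset of $O$ on which $\tau$ is admissible and has no critical points. Then a curve with boundary in $O\cap\{\tau>a_1\}$ can be pushed through $O$ into $O\cap\{\tau>a'\}$, for every $a'<a_2$.

Only finitely many critical values of $\rho$ have to be crossed. By $(**)$ it suffices to cross one, which we normalise to $0$. We show that, for some $r>0$, a boundary in $O\cap\{\rho>-r^2\}$ can be pushed into $O\cap\{\rho>0\}$.

Choose $\eta>0$ such that $[-2\eta,2\eta]\subset(c,b)$ contains no other critical value. Around the critical points on level $0$, take disjoint small Morse charts $\{|s|,|t|<3\delta\}$ in which
$$\rho=|t|^2-|s|^2 .$$
The variable $t$ has real dimension at least two, and $s$ may be absent. Let $0\le\chi(t)\le1$ be a smooth cutoff, equal to $1$ for $|t|\le\delta$ and to $0$ for $|t|\ge2\delta$.

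Given $\epsilon>0$, choose a smooth compactly supported function $\mu$ on $[0,\infty)$ with
$$\mu(x)=2x\ \text{ for }x\le1,\qquad0\le\mu(x)\le2x,\qquad\mu'\ge-\epsilon .$$
Put
$$\gamma_r(s)=r^2\int_{|s|/r}^\infty\mu(x)\,dx,\qquad m_r=\gamma_r(0)\ge r^2 .$$
Then $\operatorname{Hess}\gamma_r\le\epsilon$. We also have $\gamma_r(s)\ge m_r-|s|^2$, with equality for $|s|\le r$, and $\gamma_r(s)\le m_r-r^2$ for $|s|\ge r$.

For small $r$, define $\tau=\rho-\chi(t)\gamma_r(s)$ in the charts and $\tau=\rho$ elsewhere. This function is smooth, and $\rho-m_r\le\tau\le\rho$. For fixed $\epsilon$, the difference $\tau-\rho$ has gradient $O(r)$ and Hessian at least $-\epsilon-O(r)$.

In smooth coordinates, the Levi form on a vector $v$ is a positive multiple of $\operatorname{Hess}(v,v)+\operatorname{Hess}(iv,iv)$ plus first-order terms. So $\tau$ is admissible on $O$ if first $\epsilon$ and then $r$ are small. We also require $m_r<\eta$.

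For small $r$, the derivative $\partial_t\tau$ vanishes in the charts only on the set $\Sigma=\{t=0\}$. There $\tau=-|s|^2-\gamma_r\le-m_r$. Hence $\tau$ has no critical points in $\{-m_r<\tau\le\eta\}$, and this set lies in $\{|\rho|\le2\eta\}$.

Furthermore,
$$\{\rho>-r^2\}\setminus\Sigma\subset\{\tau>-m_r\}.$$
Indeed, for $|s|\le r$ we have $\tau\ge|t|^2-m_r$. At all other points we have $\tau\ge\rho-m_r+r^2$.

By Lemma 5(b), a small perturbation moves the boundary of the curve off $\Sigma$. The boundary then lies in $\{\tau>a_1\}$ for some $a_1\in(-m_r,0)$. By $(**)$ it can be pushed into $\{\tau>0\}\subset\{\rho>0\}$. ∎

## 7. Proofs of Theorems 1 and 2

For Theorem 1, put $b=\infty$ and $D=X$. For Theorem 2, put $b=0$.

We may assume that $\rho$ is Morse on $\{c<\rho<b\}$. This is achieved by a perturbation, small in the fine topology, which preserves this set and all the hypotheses. In Theorem 2 we leave $\rho$ unchanged on a fixed collar of $bD$.

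Choose $c=c_0<c_1<\cdots$ tending to $b$, and put $O_j=\{c_j<\rho<b\}$. If no hitting is required, let $\Xi=\emptyset$.

If $O_0$ is connected, so is every $O_j$. Indeed, a path in $O_0$ with endpoints in $O_j$ can be perturbed off the stable manifolds, for the upward gradient flow, of the critical points at levels at most $c_j$. This is possible because these manifolds have codimension at least two. The flow then carries the path into $O_j$.

### The induction

Fix $u_*\in\mathring M$. We construct:

- embedded curves $f_j$ with $f_j(M)\subset D$;
- smoothly bounded compact domains $K_j\subset\mathring K_{j+1}$ exhausting $\mathring M$, with $u_*\in\mathring K_0$;
- finite sets $\Lambda=\Lambda_0\subset\Lambda_1\subset\cdots$ with $\Lambda_j\subset\mathring K_j$, where new points get order $m=0$.

They will satisfy the following conditions.

(i) Both $f_j$ and $f_{j+1}$ map $M\setminus\mathring K_j$ into $O_j$.

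(ii) $f_{j+1}$ has the same prescribed jets as $f_j$ on $\Lambda_j$, and it is as close to $f_j$ as we wish on a neighbourhood of $K_j$.

(iii) $\Xi\cap\{\rho\le c_j\}\subset f_j(\Lambda_j)$.

(iv) $\operatorname{dist}_{f_j}(u_*,bK_j)>j$.

Lemma 5(a) gives an embedded $f_0\sim f$ close to $f$. Take $K_0$ large. Given $f_j$, proceed in three steps. All pushes go through subsets of $O_j$, so (i), (ii) and the inclusion of the image in $D$ are preserved.

*Step 1: hitting.* The set $(\Xi\cap\{\rho\le c_{j+1}\})\setminus f_j(\Lambda_j)$ is finite and lies in $O_j$. For each of its points $q$, Lemma 8 moves the image of a boundary point to $q$. Lemma 5(c) then makes $q$ the image of an interior point. Add that point to the interpolation set. Condition (E) remains true. Let $\Lambda_{j+1}$ be the resulting set.

*Step 2: lifting.* By Proposition 14, push the boundary through $O_j$ into $O_{j+1}$. If $b=\infty$, apply the proposition with a sufficiently large finite upper level.

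*Step 3: length.* By Lemma 6, an arbitrarily small uniform perturbation gives an embedded curve $f_{j+1}$ with $\operatorname{dist}_{f_{j+1}}(u_*,bM)>j+1$. Choose $K_{j+1}$ large enough that (iv) holds for $j+1$ and $f_{j+1}(M\setminus\mathring K_{j+1})\subset O_{j+1}$.

Let the errors in (ii) decrease fast enough. Then $f_j$ converges locally uniformly on $\mathring M$ to a holomorphic Legendrian map $F:\mathring M\to D$. It is close to $f$ on $K_0$, and it inherits the following $C^1$-open conditions for every $j$:

- $F$ embeds $K_j$;
- $\operatorname{dist}_F(u_*,bK_j)>j$;
- $F(K_{j+1}\setminus\mathring K_j)\subset O_j$.

So $F$ is a proper complete embedding. By (ii) and (iii), $F\sim f$ and $\Xi\subset F(\mathring M)$. This proves Theorem 1.

### Continuity up to the boundary

In Theorem 2, let $Q=\{-\delta'\le\rho\le0\}$ be a collar of $bD$ on which $\rho$ is admissible and has no critical points, with $-\delta'>c$. Take $\delta_*\le\delta'$ and $C_0$ from Lemma 13. For $j\ge1$, choose
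$$c_j=-\delta_j,\qquad\delta_j=4^{-j}\delta_* .$$
For these $j$, perform Step 2 by Lemma 13, with $b=0$, $\delta=\delta_j$ and $a=c_{j+1}$. Make the perturbation in Step 3 smaller than $\sqrt{\delta_j}$. Together, Steps 2 and 3 then move the curve by at most $(C_0+1)\sqrt{\delta_j}$ on $M$.

If $\Xi=\emptyset$, Step 1 is void, so $f_j$ converges uniformly on $M$. The limit is a continuous extension of $F$, with $F(bM)\subset bD$. This proves the main assertion of Theorem 2.

For (b), replace $c$ by $-\delta$ and use $\delta_j=4^{-j}\delta$ for all $j\ge0$. Choose $f_0$ within $\sqrt\delta$ of $f$. Summing the displacements gives (b) with $C_*=2C_0+3$.

For (a), we must also control Step 1. The sets $O_j$ are connected, so the collar $Q\cong bD\times[-\delta',0]$ is connected. On it, $d$ is comparable to the distance of a product metric. Hence there is a constant $C_1$ such that, for all $j\ge1$, any two points $q,q'\in O_j$ are joined in $O_j$ by a path of length at most $C_1d(q,q')$.

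For $j\ge1$, add to Step 1 finger moves, at distinct boundary points, whose targets form a finite $\sqrt{\delta_j}$-net in $O_j$. After Steps 2 and 3 we then have
$$d\big(q,f_{j+1}(bM)\big)<C_2\sqrt{\delta_j}\quad\text{for all }q\in O_j,\qquad C_2=C_0+3.\tag{5}$$

Let $j\ge2$. By (5) for the index $j-1$, each of the finitely many targets in Step 1 is at distance less than $2C_2\sqrt{\delta_j}$ from some point $f_j(u)$ with $u\in bM$. This is an open condition on $u$, so these boundary points can be chosen distinct.

Perform each finger move through a connected open subset of $O_j$ of diameter at most $3C_1C_2\sqrt{\delta_j}$, using pairwise disjoint neighbourhoods $V$. Then Step 1 also moves the curve by $O(\sqrt{\delta_j})$.

Thus $\sup_Md(f_{j+1},f_j)=O(2^{-j})$, and $F$ is again continuous on $M$. By (5), the compact set $F(bM)\subset bD$ is all of $bD$. This proves Theorem 2. ∎

## 8. One positive eigenvalue is not enough

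**Proposition 15.** Let $n\ge1$, and let $X=\mathbb{CP}^{2n+1}\setminus\{p\}$ with the standard contact structure. Then $X$ has an exhaustion function whose Levi form has a positive eigenvalue on $\xi$ at every point outside a compact set. However, there is no proper holomorphic map $\mathring M\to X$.

*Proof.* Take coordinates $(w,z)=(x,y,z)$ centred at $p$ in which $\xi=\ker(dz+x\cdot dy-y\cdot dx)$. The bundle $\xi$ is spanned by the fields
$$V_j=\partial_{x_j}+y_j\partial_z,\qquad V_j'=\partial_{y_j}-x_j\partial_z .$$
On a small punctured ball, the function $N=|w|^4+|z|^2(1-|w|^2)$ is positive. A direct computation gives
$$\sum_j\big(|V_jN|^2+|V_j'N|^2\big)=|w|^2\Big((2|w|^2-|z|^2)^2+|z|^2(1-|w|^2)^2\Big).$$
So $dN|_\xi$ vanishes only where $w=0$. At such points $\xi=\{dz=0\}$, and the Levi form of $N$ on $\xi$ is $-|z|^2|dw|^2$.

Put $u=-\log N$. At each point of the punctured ball, either $\partial u|_\xi\ne0$ or the Levi form $\mathcal L_u$ is positive on $\xi$. The Levi form of $\chi\circ u$ is
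$$\chi'\mathcal L_u+\chi''|\partial u|^2 .$$
By compactness of the slabs between high levels of $u$, this form has a positive direction in $\xi$ at every point near $p$, provided $\chi'>0$ and $\chi''/\chi'$ grows fast enough. Extend $\chi\circ u$ from a smaller punctured ball to a smooth exhaustion function on $X$.

A proper holomorphic map $\mathring M\to X$ would tend to $p$ at $bM$. Its coordinate functions near $bM$ would then have boundary values zero, so they would vanish identically there. This is impossible because $p\notin X$. ∎

Small curves exist in every nonempty open subset of $X$. Hence Theorem 1 is false with one positive eigenvalue in place of two.
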